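\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{corol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{paragr}[thm]{}

\newcommand{\cat}{\mathcal{C}\mathit{at}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
\newcommand{\Fact}{\operatorname{\mathsf{Fact}}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Winf}{\mathcal{W}_{\infty}}
\newcommand{\Asph}{\mathcal{A}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\smp}[1]{\varDelta_{#1}}
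\newcommand{\Dop}{\boldsymbol{\Delta}^{\circ}}
\newcommand{\cone}[1]{#1^{\triangleright}}
\newcommand{\ccone}[1]{#1^{\triangleright\triangleright}}

\title{Tests of smoothness for asphericity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maltsiniotis characterizes the smooth functors of a right asphericity structure by a proper class of conditions. We show that, for a large family of structures, one condition over the $2$-simplex is enough, and that no such reduction holds in general. Among the structures closed under cofinal functors, those which obey Grothendieck's criterion over the $1$-simplex are exactly those coming from basic localizers.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck attaches to each basic localizer $\W$ a class of smooth functors, for which a base change theorem holds~\cite{PS},~\cite{Der},~\cite{Ma}. Maltsiniotis~\cite{Ma2} has shown that such a theory can be built on any \emph{right asphericity structure}. This is a class $\Asph$ of small categories, whose members are called \emph{aspheric}, subject to two axioms. To state them, call a functor $A\to B$ \emph{aspheric} when all the comma categories $A/b$ are aspheric.
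\begin{itemize}
\item[As1] Small categories with a final object are aspheric.
\item[As2] An aspheric functor with aspheric codomain has aspheric domain.
\end{itemize}
A functor $u:A\to B$ is \emph{smooth} when, for all $B''\to B'\to B$ with $B''\to B'$ aspheric, the functor $B''\times_BA\to B'\times_BA$ is aspheric. The $\W$-aspheric categories give back Grothendieck's theory. The categories with a final object form the \emph{minimal} structure, whose smooth functors are the fibrations.
\medbreak

The known criteria for smoothness all have the same form. Write $\cone{S}$ for the category $S$ with a new final object $\infty$ adjoined, $e$ for the final category, and $\smp{n}$ for the ordered set $\{0<\dots<n\}$.

\begin{defin}
Let $S$ be a small category. A functor $u:A\to B$ is \emph{smooth along $S$} if, for each functor $\ccone{S}\to B$, the functor $v$ obtained by forming the pullbacks
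$$
\xymatrix{
A''\ar[r]^{v}\ar[d]&A'\ar[r]\ar[d]&A\ar[d]^{u}\\
\cone{S}\ar[r]&\ccone{S}\ar[r]&B
}$$
is aspheric. Here $\cone{S}\to\ccone{S}$ is the inclusion which misses the last object added.
\end{defin}

The general theorem of Maltsiniotis~\cite[3.13]{Ma2} amounts to saying that $u$ is smooth if and only if it is smooth along \emph{all} small categories. Much better criteria are available in two cases. For a basic localizer, Grothendieck proves that $S=\varnothing$ is enough. The test is then $\smp{0}\to\smp{1}$, and the functors which pass it are called \emph{weakly smooth}. For the minimal structure, Maltsiniotis proves that $S=e$ is enough, the test being $\smp{1}\to\smp{2}$; this is his characterization of fibrations~\cite[3.15]{Ma2}. The first proof depends on a class of weak equivalences and the second on cartesian arrows, so neither applies to other structures.
\medbreak

We reduce the number of tests by means of one further axiom. A functor $A\to B$ is \emph{cofinal} if all the categories $b\backslash A$ are weakly contractible, and we call a right asphericity structure \emph{closed} if it satisfies:
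\begin{itemize}
\item[As3] A cofinal functor with aspheric domain has aspheric codomain.
\end{itemize}
All the examples in~\cite{Ma2} are closed, and so is every structure defined by the preservation of colimits. A category is \emph{sifted} if it is non-empty and its diagonal is cofinal. We denote the category of simplices by $\boldsymbol{\Delta}$.

\begin{mainthm}
Let $\Asph$ be a closed right asphericity structure.
\begin{itemize}
\item[(a)] A functor is smooth if and only if it is smooth along all ordered sets.
\item[(b)] If $\Dop$ is aspheric, a functor is smooth if and only if it is smooth along all discrete categories.
\item[(c)] Suppose that $\varnothing$ is not aspheric, and that $\Asph$ contains, or is contained in, the class of sifted categories. Then a functor is smooth if and only if it passes the single test $\smp{1}\to\smp{2}$.
\item[(d)] The single test $\smp{0}\to\smp{1}$ characterizes smooth functors if and only if $\Asph$ is the class of $\W$-aspheric categories for some basic localizer $\W$.
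\end{itemize}
\end{mainthm}

Part (c) extends the criterion for fibrations to $\kappa$-filtered categories, to sifted categories and, for any functor $\Phi$ preserving sifted colimits, to the non-empty categories whose colimits $\Phi$ preserves. None of its three hypotheses (closedness, non-emptiness, comparability with the sifted categories) can be omitted. Under the hypotheses of (b), no set of tests works for all structures at once. In (d), sufficiency is Grothendieck's theorem. The proof of necessity also describes the classes of $\W$-aspheric categories without mentioning weak equivalences.

\begin{corol}
A class of small categories is the class of $\W$-aspheric categories for some basic localizer $\W$ if and only if it satisfies \emph{As1}, \emph{As2}, \emph{As3} and is stable under passage to the opposite category.
\end{corol}

We do not classify all the structures for which the test $\smp{1}\to\smp{2}$ suffices, and we do not know whether the hypothesis on $\Dop$ can be removed from (b).
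\medbreak

The first section gives examples of closed structures. In the second, we reformulate the tests and prove (a). The third deals with structures consisting of sifted categories. For these, smoothness splits into weak smoothness and a factorization condition of the kind introduced by Giraud~\cite{Gi} and Conduch\'e~\cite{Co}. This extends the known description of fibrations as exponentiable prefibrations, for which see Ayala and Francis~\cite{AF}.
\medbreak

The fourth and fifth sections contain the main argument. We show that the presheaves of spaces which are colimits of representables over aspheric categories are stable under such colimits, and we build the final presheaf from them by a bar resolution. This proves (b) and the remaining case of (c), and sharpens the base change criterion~\cite[4.4]{Ma2}. The sixth section proves (d), using a theorem of Chach\'olski on nullifications~\cite{Ch}. The last one contains the counterexamples.
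\medbreak

The idea of studying a class of categories by asking which presheaves of spaces it generates is taken from Rezk's theory of regular classes of $\infty$-categories~\cite{Re}. Proposition~\ref{closure} is a statement of cofinal generation in his sense; what needs proof is that the axioms above, which only involve ordinary categories, imply it. The relation between basic localizers and localizations of spaces is due to Cisinski~\cite{C1}. A different generalization of smoothness, relative to a fibered category, is given by Anel and Weinberger~\cite{AW}. We follow Grothendieck's terminology, in which ``smooth'' corresponds to Lurie's ``proper''.

\section{Closed asphericity structures}

\begin{paragr}\label{recall}
Our notation is that of~\cite{Ma2}, whose English version we cite. In particular, $A_b$ is the fiber of a functor $A\to B$ over $b$, and $\int F$ is the cofibered category defined by a functor $F$ with values in $\cat$. We write $NA$ for the nerve of $A$ and $|A|$ for its homotopy type. The following facts hold for any right asphericity structure~\cite[1.5, 1.12, 1.16]{Ma2}: a product of two aspheric categories is aspheric; a functor which admits a right adjoint is aspheric; a cofibration with aspheric fibers is an aspheric functor.
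\end{paragr}

\begin{paragr}\label{loc}
A \emph{basic localizer} is a class $\W$ of functors between small categories with the following properties. It contains the identities, satisfies two out of three, and contains $i$ whenever $ri=1$ and $ir\in\W$. It contains $A\to e$ when $A$ has a final object. It contains a functor $A\to B$ over $C$ as soon as it contains all the functors $A/c\to B/c$.

A category $A$ is \emph{$\W$-aspheric} if $A\to e$ lies in $\W$. A functor $A\to B$ is \emph{$\W$-coaspheric} if all the categories $b\backslash A$ are $\W$-aspheric. The class $\W$ is stable under passage to opposite functors~\cite{Ma}, so it contains the $\W$-coaspheric functors. By Cisinski's theorem~\cite{C2}, it contains the basic localizer $\Winf$ of weak homotopy equivalences. The $\Winf$-coaspheric functors are the cofinal ones. We denote by $\W_0$ the basic localizer of functors which are bijective on connected components.
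\end{paragr}

\begin{example}\label{exmin}
The $\W$-aspheric categories form a closed structure, since cofinal functors lie in $\Winf\subset\W$. The minimal structure is closed as well. More precisely, let $u:A\to B$ be $\W_0$-coaspheric and let $t$ be a final object of $A$. Then $\Hom(b,u(t))=\pi_0(b\backslash A)$ is a point for each $b$, so $u(t)$ is final.
\end{example}

\begin{example}\label{excolim}
Let $\Phi$ be a functor between cocomplete categories or $\infty$-categories. The small categories $I$ such that $\Phi$ preserves colimits indexed by $I$ form a closed structure. Indeed, As1 and As3 hold because cofinal functors do not change colimits, and As2 follows from the formula $\colim_A=\colim_{b\in B}\colim_{A/b}$.

The non-empty categories also form a closed structure, and an intersection of closed structures is closed. Taking for $\Phi$ the product of two spaces, we see that the categories with cofinal diagonal form a closed structure, and hence that the sifted categories do. Taking the $\kappa$-small limits of sets, for a regular cardinal $\kappa$, we obtain the $\kappa$-filtered categories. Recall that $\Dop$ and the filtered categories are sifted, and that sifted categories are weakly contractible~\cite[5.5.8]{HTT}.
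\end{example}

\section{Smoothness along a category}

\noindent
\emph{Throughout this section, $\Asph$ is an arbitrary right asphericity structure and $u:A\to B$ is a functor between small categories.}

\begin{paragr}\label{lifts}
Given an object $a$ of $A$ and a functor $\gamma:C\to B/u(a)$, we put
$$A(a,\gamma)=C\times_{B/u(a)}A/a\quad.$$
A functor $\cone{C}\to B$ consists of an object $b$ and a functor $\gamma:C\to B/b$. Consider the inclusion $C\times_BA\to\cone{C}\times_BA$. Its comma category at an object lying over $C$ has a final object, and its comma category at $(\infty,a)$ is $A(a,\gamma)$. Thus $u$ is smooth along $S$ exactly when $A(a,\gamma)$ is aspheric for all $a$ and all $\gamma:\cone{S}\to B/u(a)$.

For $S=\varnothing$, the functor $\gamma$ is an arrow $g:b_0\to u(a)$, and $A(a,g)$ is the category of lifts of $g$ with target $a$. So smoothness along $\varnothing$ is weak smoothness as defined in~\cite[3.1, 3.3]{Ma2}.
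\end{paragr}

\begin{lemma}\label{retract}
Let $C$ have a final object, and suppose that $u$ is smooth along $C$. Then $A(a,\gamma)$ is aspheric for all $a$ and all $\gamma:C\to B/u(a)$. In particular, smoothness along $e$ implies weak smoothness.
\end{lemma}

\begin{proof}
Let $r:\cone{C}\to C$ be the retraction which sends $\infty$ to the final object. The category $A(a,\gamma r)$ is aspheric. The inclusion $A(a,\gamma)\to A(a,\gamma r)$ is left adjoint to the projection, hence aspheric, and As2 applies.
\end{proof}

The next statement is a variant of~\cite[3.13]{Ma2}.

\begin{prop}\label{general}
The four conditions below are equivalent:
\begin{itemize}
\item[(a)] $u$ is smooth;
\item[(b)] $u$ is smooth along all small categories;
\item[(c)] $A(a,\gamma)$ is aspheric whenever the domain of $\gamma$ has a final object;
\item[(d)] for each functor $w:B'\to B$ and each object $a$ of $A$, the functor $(B'\times_BA)/a\to B'/u(a)$ is aspheric.
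\end{itemize}
\end{prop}

\begin{proof}
Since $\cone{S}\to\ccone{S}$ has a right adjoint, (a) implies (b). The lemma shows that (b) implies (c). By~\ref{lifts}, condition (c) is condition (c) of~\cite[3.13]{Ma2}, which implies (a).

The comma category of the functor in (d) at an object $(b',g:w(b')\to u(a))$ is $A(a,\gamma)$, where $\gamma:B'/b'\to B/u(a)$ sends $k$ to $g\,w(k)$. So (c) implies (d). Conversely, if $C$ has a final object $t$, any $\gamma:C\to B/u(a)$ arises in this way: take for $w$ the composite $C\to B/u(a)\to B$, and $(b',g)=(t,\gamma(t))$.
\end{proof}

\begin{paragr}\label{setup}
We shall always establish smoothness through condition (c), with the following notation. The category $C$ has a final object $t$, and
$$X=A(a,\gamma)\ ,\qquad p:X\to C\ ,\qquad T=X_t\quad.$$
The goal is to prove that $X$ is aspheric. We extend any functor $S\to C$ to $\cone{S}$ by sending $\infty$ to $t$, and we put
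$$E_S=\cone{S}\times_CX\quad.$$
The fiber of $E_S$ over $\infty$ is a cosieve, which we identify with $T$. If $u$ is smooth along $S$, then $E_S$ is aspheric by~\ref{lifts}. If $u$ is weakly smooth, then $T$ is aspheric, and $p$ is weakly smooth because it is a base change of $A/a\to B/u(a)$~\cite[3.4, 3.5]{Ma2}.
\end{paragr}

\begin{thm}\label{posets}
If $\Asph$ is closed and $u$ is smooth along all ordered sets, then $u$ is smooth.
\end{thm}

\begin{proof}
We use a classical subdivision of $C$. Let $S$ be the set of pairs $(F,\sigma)$, where $F$ is a non-empty finite subset of the ordered set $\mathbb{N}$ and $\sigma:F\to C$ is a functor. Order $S$ by extension, and map it to $C$ by $(F,\sigma)\mapsto\sigma(\max F)$.

We claim that $S\times_CD\to D$ lies in $\Winf$ for every $q:D\to C$. By Quillen's Theorem~A~\cite{Qu}, it is enough to show that $S\times_CD$ is weakly contractible when $D$ has a final object $d_0$. This category is non-empty, and it is the increasing union of the full subcategories $Z_m$ defined by $\max F<m$. For $(F,\sigma,d)$ in $Z_m$, the arrow $q(d\to d_0)$ extends $\sigma$ to a functor $\sigma'$ on $F\cup\{m\}$. The natural arrows
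$$(F,\sigma,d)\longrightarrow(F\cup\{m\},\sigma',d_0)\longleftarrow(\{m\},q(d_0),d_0)$$
show that the inclusion of $Z_m$ is null-homotopic. The claim follows.

The comma categories of the inclusion $S\times_CD\to\cone{S}\times_CD$ either have a final object or are of the form $S\times_C(D/d)$. By the claim they are weakly contractible, so $\cone{S}\times_CD$ also has the homotopy type of $D$. Taking $D=x\backslash X$, we find that $E_S\to X$ is cofinal. Since $E_S$ is aspheric, so is $X$.
\end{proof}

\section{Sifted categories and factorizations}

\noindent
\emph{Throughout this section, $\W$ is a basic localizer.}

\begin{paragr}
A category is \emph{$\W$-sifted} if it is non-empty and its diagonal is $\W$-coaspheric. This is the dual of Grothendieck's total asphericity~\cite{Ma}. For $\W=\Winf$ we recover the sifted categories, and for $\W=\W_0$ the categories whose colimits commute with finite products of sets.

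Let $u:A\to B$ be a functor, $f:a_0\to a_2$ an arrow of $A$, and $u(f)=g_1g_0$ a factorization through an object $b_1$. We denote by $\Fact(f;g_0,g_1)$ the category of factorizations $f=f_1f_0$ with $u(f_0)=g_0$ and $u(f_1)=g_1$. Its morphisms are the arrows of $A_{b_1}$ compatible with both factors. The theorem of Giraud~\cite{Gi} and Conduch\'e~\cite{Co} says that $u$ is exponentiable in $\cat$ if and only if all these categories are non-empty and connected.
\end{paragr}

\begin{lemma}\label{cosieve}
The inclusion of a non-empty cosieve $T$ in a $\W$-sifted category $E$ is $\W$-coaspheric.
\end{lemma}

\begin{proof}
Let $E'\to E$ and $E''\to E$ be discrete cofibrations. The functor $E'\times_EE''\to E'\times E''$ is a base change of the diagonal of $E$ along a discrete cofibration. Such a base change preserves the comma categories under objects, so this functor is $\W$-coaspheric and lies in $\W$.

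Take first $E'=E''=T$. The diagonal of $T$ lies in $\W$, hence so do both projections $T\times T\to T$. For an object $z_0$ of $T$, it follows that $z\mapsto(z,z_0)$ lies in $\W$, and then that the constant endofunctor $z\mapsto z_0$ does. By~\ref{loc}, $T$ is $\W$-aspheric.

Take next $E'=x\backslash E$ and $E''=T$. The functor $x\backslash T\to(x\backslash E)\times T$ lies in $\W$, and its codomain is a product of $\W$-aspheric categories. So $x\backslash T$ is $\W$-aspheric.
\end{proof}

\begin{thm}\label{lower}
Let $\Asph$ be a right asphericity structure consisting of $\W$-sifted categories, such that a $\W$-coaspheric functor with domain in $\Asph$ has its codomain in $\Asph$. For a functor $u:A\to B$, the conditions below are equivalent:
\begin{itemize}
\item[(a)] $u$ is smooth;
\item[(b)] $u$ is smooth along $e$;
\item[(c)] $u$ is weakly smooth, and all the categories $\Fact(f;g_0,g_1)$ are $\W$-aspheric.
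\end{itemize}
\end{thm}

\begin{proof}
In the notation of~\ref{setup}, an object $x$ of $X$ is a pair $(c,f:a_0\to a)$. The arrow $\gamma(c\to t)$ is a factorization $u(f)=g_1g_0$, and
$$x\backslash T\simeq\Fact(f;g_0,g_1)\quad.$$
Every category of factorizations is obtained in this way with $C=\smp{1}$.

We know that (a) implies (b). Assume (b). Then $u$ is weakly smooth by Lemma~\ref{retract}. For $C=\smp{1}$, both $X$ and $T$ are aspheric, so $T$ is a non-empty cosieve in a $\W$-sifted category. Lemma~\ref{cosieve} gives (c). Finally, under (c) and for any $C$, the category $T$ is aspheric and $T\to X$ is $\W$-coaspheric. Hence $X$ is aspheric, which is (a).
\end{proof}

\begin{cor}
Let $\Asph$ be the minimal structure, the class of $\kappa$-filtered categories, or the class of $\W_0$-sifted categories. A functor is smooth if and only if it is exponentiable and its categories of lifts $A(a,g)$ belong to $\Asph$.
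\end{cor}

\begin{proof}
The theorem applies with $\W=\W_0$. For the minimal structure, see~\ref{exmin}. The other two classes are defined by properties of colimits of sets, which are unchanged by restriction along a $\W_0$-coaspheric functor.
\end{proof}

\section{Aspheric presheaves}

\noindent
\emph{Throughout this section, $\Asph$ is a closed right asphericity structure containing $\Dop$.}

\begin{paragr}\label{presheaves}
For a small category $X$, let $\Psh(X)$ be the $\infty$-category of presheaves of spaces on $X$, let $h:X\to\Psh(X)$ be the Yoneda embedding, and let $1$ be the final presheaf. Colimits in $\Psh(X)$ are understood in the sense of $\infty$-categories. To a functor $f:I\to X$ we attach the presheaf
$$[I]=\colim_Ihf\ ,\qquad [I](x)\simeq|x\backslash I|\quad.$$
We call a presheaf \emph{aspheric} if it is equivalent to $[I]$ for some functor $I\to X$ with $I$ an aspheric category. Representable presheaves are aspheric. More generally, so is a presheaf of sets whose category of elements is aspheric. Since $[I]\simeq1$ means that $I\to X$ is cofinal, As3 gives:
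\begin{center}
\emph{$X$ is aspheric if and only if the final presheaf on $X$ is aspheric.}
\end{center}
\end{paragr}

\begin{prop}\label{closure}
Let $J$ be an aspheric category and $P:J\to\Psh(X)$ a functor with aspheric values. Then $\colim_JP$ is aspheric.
\end{prop}

\begin{proof}
We must replace the given presentations of the $P_j$ by presentations which are functorial in $j$. Let $\mathcal{M}$ be the category of simplicial presheaves on $X$, with the injective model structure. It is a combinatorial simplicial model category which presents $\Psh(X)$, and all its objects are cofibrant. Diagrams in $\Psh(X)$ indexed by a small category are presented by strict diagrams in $\mathcal{M}$, and their colimits by homotopy colimits~\cite[4.2.4.4, 4.2.4.1]{HTT}. So we may suppose that $P$ is a functor $J\to\mathcal{M}$ with fibrant values.
\smallbreak

\emph{a}) \emph{Construction of categories $R_j$.}
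For each $j$, choose $f:I\to X$, with $I$ aspheric, and an equivalence $[I]\simeq P_j$. The colimit cone is represented by a diagram $V:I\to\mathcal{M}$ weakly equivalent to $hf$, together with a cone $(V_i\to P_j)_i$ such that
\begin{equation}\label{cone}
\hocolim_IV_i\longrightarrow P_j
\end{equation}
is a weak equivalence. After a functorial factorization, each $V_i\to P_j$ is a fibration. Let $V_i^n$ be the cotensor of $V_i$ with the standard $n$-simplex in $\mathcal{M}/P_j$. It is functorial on $I\times\Dop$, and $V_i\to V_i^n$ is a weak equivalence.

Let $\mathcal{U}$ be the small full subcategory of $\mathcal{M}$ formed by the objects $V_i^n$ obtained from all $j$, $i$ and $n$. For $U$ in $\mathcal{U}$, the presheaf $\pi_0U$ is representable and $U\to\pi_0U$ is a weak equivalence. We thus have a functor $\pi:\mathcal{U}\to X$ and a natural weak equivalence $U\to h\pi(U)$. Put $R_j=\mathcal{U}/P_j$. This defines a functor $J\to\cat$.
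\smallbreak

\emph{b}) \emph{The functor $I\times\Dop\to R_j$ given by the $V_i^n$ is cofinal.}
Let $\xi=(U,k)$ be an object of $R_j$, and let $M_i$ be the fiber over $k$ of the Kan fibration $\Map(U,V_i)\to\Map(U,P_j)$. The arrows $\xi\to V_i^n$ in $R_j$ are the $n$-simplices of $M_i$. Hence $\xi\backslash(I\times\Dop)$ has the homotopy type of $\hocolim_IM_i$. Homotopy colimits of spaces are stable under homotopy base change, so this is the homotopy fiber over $k$ of
$$\hocolim_I\Map(U,V_i)\longrightarrow\Map(U,P_j)\quad.$$
Since $V_i$ and $P_j$ are fibrant and $U\to h\pi(U)$ is a weak equivalence, this map is weakly equivalent to the value of~\eqref{cone} at $\pi(U)$. Its homotopy fibers are therefore contractible.
\smallbreak

\emph{c}) \emph{Conclusion.}
The product $I\times\Dop$ is aspheric, so $R_j$ is aspheric by As3. By~\ref{recall} and As2, the cofibered category $R=\int R_j$ over $J$ is aspheric. The map $\hocolim_{R_j}U\to P_j$ is natural in $j$, and it is a weak equivalence by (\emph{b}) and~\eqref{cone}. For the functor $R\to\mathcal{U}\to X$, we obtain
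$$[R]\simeq\hocolim_RU\simeq\hocolim_J\hocolim_{R_j}U\simeq\hocolim_JP_j\quad,$$
as required.
\end{proof}

\begin{paragr}\label{admissible}
We call a functor $L:\Psh(Y)\to\Psh(X)$ \emph{admissible} if it preserves colimits and sends representable presheaves to aspheric ones. By the proposition, it then preserves aspheric presheaves. Admissible functors are therefore stable under composition.

Let $E$ be a small category, $T$ a cosieve of $E$, and $Y$ the complementary sieve. We define $H:T\to\Psh(Y)$ and a presheaf $Q$ on $Y$ by
$$H(z)=\Hom_E(-,z)|_Y\ ,\qquad Q=\colim_TH=[T]|_Y\quad.$$
\end{paragr}

\begin{lemma}\label{gluing}
With this notation, suppose that $E$ is aspheric, and let $L:\Psh(Y)\to\Psh(X)$ be admissible.
\begin{itemize}
\item[(a)] Let $D:T\to\Psh(X)$ have aspheric values, and let $LH\to D$ be a natural transformation. Then the pushout $L1\amalg_{LQ}\colim_TD$ is aspheric.
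\item[(b)] Suppose that $T$ is aspheric and non-empty. Then for any aspheric presheaf $M$ and any map $\varphi:LQ\to M$, the pushout $L1\amalg_{LQ}M$ is aspheric.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $F_0:E\to\Psh(X)$ by $F_0(v)=L(\Hom_E(-,v)|_Y)$. Its colimit is $L1$, and its restriction to $T$ is $LH$. Let $j:T\to E$ be the inclusion. As $T$ is a cosieve, the left Kan extension $j_!$ extends a diagram by the initial presheaf. The pushout
$$F=F_0\amalg_{j_!LH}j_!D$$
therefore takes the value $Lh(y)$ at $y\in Y$ and the value $D(z)$ at $z\in T$. All these values are aspheric, so $\colim_EF$ is aspheric by Proposition~\ref{closure}. This colimit is the pushout in the statement.
\smallbreak

(b) Let $K$ be the constant presheaf with value $|T|$, and let $q:LQ\to K$ be the colimit over $T$ of $LH\to1$. The colimit of the constant diagram on $T$ with value $M'$ is $K\times M'$. If $\psi:LQ\to M'$ is any map, its transpose $LH\to M'$ induces on colimits the map $(q,\psi):LQ\to K\times M'$.

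It follows by induction that $K^n\times M$ is aspheric for $n\geq0$, and that (a) applies to
$$\varphi_n=(q,\dots,q,\varphi):LQ\longrightarrow K^{n+1}\times M\quad.$$
Thus $P_n=L1\amalg_{LQ}(K^{n+1}\times M)$ is aspheric. The $\varphi_n$ form a simplicial object under $LQ$, namely the \v Cech nerve of the projection $(K\times M,\varphi_0)\to(M,\varphi)$. Since $|T|$ is non-empty, this simplicial object has colimit $(M,\varphi)$. So $L1\amalg_{LQ}M\simeq\colim_{\Dop}P_n$, which is aspheric by Proposition~\ref{closure}.
\end{proof}

\section{Discrete tests, triangles, and base change}

\begin{thm}\label{discrete}
Let $\Asph$ be a closed right asphericity structure containing $\Dop$. A functor $u:A\to B$ which is smooth along all discrete categories is smooth.
\end{thm}

\begin{proof}
We use the notation of~\ref{setup}. The functor $p:X\to C$ is weakly smooth, and $E_S$ is aspheric for every set $S$ and every functor $S\to C$. We have to show that the final presheaf on $X$ is aspheric.

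Let $i_c:X_c\to X$ be the inclusions of the fibers, and $i:\coprod_cX_c\to X$ their sum. Consider the comonad
$$G=i_!i^*\simeq\textstyle\coprod_ci_{c!}i_c^*$$
on $\Psh(X)$. Its bar resolution is an augmented simplicial endofunctor $G^{\bullet+1}\to\mathrm{id}$, which becomes split after composition with $i^*$~\cite[4.7.2, 4.7.3]{HA}. The functor $i^*$ preserves colimits, and it is conservative because $i$ is bijective on objects. So $\colim_{\Dop}G^{n+1}P\simeq P$, naturally in $P$. Define a simplicial object of $\Psh(X)$ by
$$P_n=G^{n+1}1\amalg_{G^{n+1}[T]}[T]\quad,$$
using the map $[T]\to1$ and the augmentation. Its colimit is $1\amalg_{[T]}[T]\simeq1$. By Proposition~\ref{closure}, it is enough to prove that each $P_n$ is aspheric.
\smallbreak

For an arrow $g:c\to c'$ of $C$, let $M_g:\Psh(X_{c'})\to\Psh(X_c)$ be the colimit preserving functor which sends $h(x')$ to the presheaf of sets
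$$x\longmapsto\{f\in\Hom_X(x,x')\mid p(f)=g\}\quad.$$
The category of elements of this presheaf is the category of lifts $X(x',g)$, which is aspheric since $p$ is weakly smooth. Hence $M_g$ is admissible. We have $i_c^*i_{c'!}\simeq\coprod_{g:c\to c'}M_g$, because both sides preserve colimits and their restrictions along $h$ agree.

Fix $n$, and let $S$ be the set of $n$-simplices
$$\sigma=(c_0\xrightarrow{g_1}c_1\to\cdots\xrightarrow{g_n}c_n)$$
of $NC$. We regard $S$ as a discrete category over $C$ by $\sigma\mapsto c_n$. The preceding formula gives
$$G^{n+1}\simeq\textstyle\coprod_{\sigma\in S}L_\sigma\,i_{c_n}^*\ ,\qquad L_\sigma=i_{c_0!}M_{g_1}\cdots M_{g_n}\quad,$$
and each $L_\sigma$ is admissible, being a composite of admissible functors.

The sieve of $E_S$ complementary to $T$ is $Y=\coprod_{\sigma}X_{c_n}$. Let $q:Y\to X$ be the projection, and define $L:\Psh(Y)\to\Psh(X)$ by $L((F_\sigma)_\sigma)=\coprod_\sigma L_\sigma F_\sigma$. Then $G^{n+1}\simeq Lq^*$. A representable presheaf on $Y$ is representable on one summand and empty on the others, so $L$ is admissible. As $t$ is final in $C$, we have $\Hom_{E_S}(y,z)=\Hom_X(q(y),z)$ for $y\in Y$ and $z\in T$. In the notation of~\ref{admissible}, this says that $H(z)=q^*h(z)$. Consequently
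$$LH(z)\simeq G^{n+1}h(z)\ ,\qquad LQ\simeq G^{n+1}[T]\ ,\qquad L1\simeq G^{n+1}1\quad.$$
Apply Lemma~\ref{gluing}\,(a) to $E=E_S$, to $D=h|_T$ and to the augmentation $G^{n+1}h(z)\to h(z)$. The resulting pushout is $P_n$, which is therefore aspheric.
\end{proof}

\begin{thm}\label{triangle}
Let $\Asph$ be a closed right asphericity structure satisfying one of these two hypotheses:
\begin{itemize}
\item[(i)] all aspheric categories are sifted;
\item[(ii)] $\Dop$ and the filtered ordered sets are aspheric, and $\varnothing$ is not.
\end{itemize}
Then a functor $u:A\to B$ is smooth if and only if, for each functor $\smp{2}\to B$, the inclusion $\smp{1}\times_BA\to\smp{2}\times_BA$ is aspheric.
\end{thm}

\begin{proof}
The condition is smoothness along $e$, so it is necessary. Under (i), its sufficiency is Theorem~\ref{lower} for $\W=\Winf$. Assume (ii), and let $u$ be smooth along $e$. By Theorem~\ref{discrete}, we need only treat the situation of~\ref{setup} in which $C=\cone{S}$ for a set $S$. Each subset $F$ of $S$ then defines a full subcategory $E_F$ of $X$. The categories $E_{\{s\}}$ are aspheric by hypothesis. The category $E_\varnothing=T$ is aspheric by Lemma~\ref{retract}, and so it is non-empty.

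We show by induction that $E_F$ is aspheric when $F$ is finite. Write $F=F'\amalg\{s\}$, and let $Y=X_s$. This is a sieve of $E_F$, and it is the complement of $T$ in $E_{\{s\}}$. The left Kan extension $L:\Psh(Y)\to\Psh(E_F)$ is admissible, and it extends presheaves by the empty space. The presheaf $M=[E_{F'}]$ on $E_F$ is aspheric by induction. Its values on $E_{F'}$ are contractible. Its restriction to $Y$ is $Q=[T]|_Y$, since $y\backslash E_{F'}=y\backslash T$ for $y\in Y$. The counit $LQ\to M$ is thus an equivalence on $Y$. Evaluating on $Y$ and on $E_{F'}$, we get
$$L1\amalg_{LQ}M\simeq1\quad.$$
By Lemma~\ref{gluing}\,(b), applied to $E=E_{\{s\}}$, this presheaf is aspheric. So $E_F$ is aspheric.

Finally, each category $x\backslash X$ is the filtered union of the $x\backslash E_F$ with $F$ finite. Hence $1\simeq\colim_F[E_F]$ in $\Psh(X)$, and $X$ is aspheric by Proposition~\ref{closure}.
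\end{proof}

\begin{paragr}
Let $u:A\to B$ and $w:B'\to B$ be functors, and let $v$ and $u'$ be the projections of $B'\times_BA$ to $A$ and $B'$. The base change morphism $v_!u'^*\to u^*w_!$ of~\cite[4.2]{Ma2} has as its component at $F:B'\to\cat$ and $a\in A$ the functor
$$\kappa_{w,F,a}:\bigl(\textstyle\int F\times_BA\bigr)/a\longrightarrow\bigl(\int F\bigr)/u(a)\quad.$$
The criterion of~\cite[4.4]{Ma2} asks that these functors be aspheric for all $w$, $F$ and $a$, for $u$ and for every base change of $u$. It can be weakened as follows.
\end{paragr}

\begin{cor}
For any right asphericity structure, $u$ is smooth if and only if the functors $\kappa_{w,F,a}$ attached to $u$ itself are aspheric. Under the hypotheses of Theorem~\ref{triangle}, it suffices to take $B'=\smp{1}$ and $F$ constant with value $e$.
\end{cor}

\begin{proof}
The first assertion is condition (d) of Proposition~\ref{general}, applied to the functors $\int F\to B$. By the proof of that proposition, the case $B'=\smp{1}$, $F=e$ implies that $A(a,\gamma)$ is aspheric for every $\gamma$ with domain $\smp{1}$. This is smoothness along $e$.
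\end{proof}

\section{Weakly smooth functors and basic localizers}

\begin{paragr}\label{square}
For a small category $S$, let $\gamma_S:\cone{S}\to\smp{2}=\smp{2}/2$ be the functor which sends $S$ to $0$ and $\infty$ to $1$. Define
$$\theta:\smp{1}\times\smp{1}\longrightarrow\smp{2}\ ,\qquad\theta(0,0)=\theta(1,0)=0\ ,\quad\theta(0,1)=1\ ,\quad\theta(1,1)=2\quad.$$
Each category of lifts of $\theta$ is isomorphic to $\smp{0}$ or $\smp{1}$. So $\theta$ is a prefibration, and it is weakly smooth for every structure. For $u=\theta$ and $a=(1,1)$, we denote $A(a,\gamma_S)$ by $\Lambda_S$. This category consists of $S\times\smp{1}$ and one more object $z$, which receives a unique arrow from each $(s,0)$ and none from the $(s,1)$.
\end{paragr}

\begin{lemma}\label{initial}
If $S$ has an initial object $o$, there is a cofinal functor $\Lambda_S\to S$.
\end{lemma}

\begin{proof}
Send $S\times\{1\}$ identically to $S$, and all other objects to $o$. Let $s$ be an object of $S$, and let $D$ be the full subcategory of $s\backslash\Lambda_S$ lying over $S\times\smp{1}$. The part of $D$ lying over $S\times\{1\}$ is reflective and isomorphic to $s\backslash S$, so $D$ is weakly contractible. The objects of $s\backslash\Lambda_S$ outside $D$ are the pairs $(z,k:s\to o)$, and $D/(z,k)\simeq S$ is weakly contractible. By Theorem~A, so is $s\backslash\Lambda_S$.
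\end{proof}

\begin{lemma}\label{invariance}
Let $\Asph$ be a closed structure containing all small categories with an initial object. If $A$ is aspheric and $|X|\simeq|A|$, then $X$ is aspheric.
\end{lemma}

\begin{proof}
The category $\Dop$, the category $\bullet\leftarrow\bullet\rightarrow\bullet$ and the non-zero ordinals have initial objects. So Proposition~\ref{closure} applies, and aspheric presheaves are stable under pushouts and under colimits of non-empty well-ordered chains.

For a map of simplicial sets $K\to NX$, let $[K]$ be the colimit of $K\to\Psh(X)$. By~\cite[3.3.4.6]{HTT}, it is represented by the simplicial presheaf $x\mapsto N(x\backslash X)\times_{NX}K$. Hence $K\mapsto[K]$ takes pushouts along monomorphisms and unions of chains to colimits, and trivial fibrations to equivalences.

We claim that $[K]$ is aspheric when $K$ is weakly contractible. If $K$ is a standard simplex, $[K]$ is representable. Suppose next that $K$ is a union of $r\geq1$ faces of a simplex, of any dimensions, with a common vertex. For $r>1$, the last face meets the union of the others in a union of $r-1$ such faces, so the claim follows by induction on $r$. In particular it holds for horns. In general, choose a vertex of $K$. The small object argument factors its inclusion through a Kan fibration $K'\to K$, where $K'$ is obtained from a point by a transfinite sequence of horn fillings. Then $[K']$ is aspheric by transfinite induction. The fibration is trivial because $K$ and $K'$ are weakly contractible, and the claim is proved.

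A presheaf $P$ is equivalent to $[K]$, where $K\to NX$ is the associated right fibration, and $K$ has the homotopy type of $\colim_{X^\circ}P$. So every presheaf with contractible colimit is aspheric.

Now identify $|X|$ and $|A|$ with one $\infty$-groupoid $Z$. For $a$ in $A$, let $P_a(x)$ be the space of paths in $Z$ from the image of $x$ to the image of $a$. This defines a functor $A\to\Psh(X)$. The space $\colim_{X^\circ}P_a$ is a homotopy fiber of $|X|\to Z$, so it is contractible and $P_a$ is aspheric. Likewise $\colim_AP_a(x)$ is a homotopy fiber of $|A|\to Z$. Thus $1\simeq\colim_AP_a$, and this presheaf is aspheric by Proposition~\ref{closure}.
\end{proof}

\begin{paragr}\label{nullification}
For a non-empty space $K$, let $\mathbf{P}_K$ be the localization of spaces at the map from $K$ to a point. We use the following theorem of Chach\'olski~\cite[Theorem 17.3]{Ch}, in the form stated in~\cite{CSW}. The spaces $Z$ such that $\mathbf{P}_KZ$ is contractible form the smallest class which contains $K$ and is closed under weak equivalences, pointed homotopy colimits and extensions by fibrations. The last condition means that the class contains the domain of a map as soon as it contains the codomain and all the homotopy fibers.
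\end{paragr}

\begin{thm}\label{localizers}
For a right asphericity structure $\Asph$, the conditions below are equivalent:
\begin{itemize}
\item[(a)] $\Asph$ is the class of $\W$-aspheric categories for some basic localizer $\W$;
\item[(b)] $\Asph$ is closed, and all weakly smooth functors are smooth;
\item[(c)] $\Asph$ is closed, and the prefibration $\theta$ is smooth;
\item[(d)] $\Asph$ is closed and contains all small categories with an initial object;
\item[(e)] $\Asph$ is closed and stable under passage to the opposite category.
\end{itemize}
\end{thm}

\begin{proof}
By~\ref{loc}, \ref{exmin} and Grothendieck's criterion~\cite[3.17]{Ma2}, condition (a) implies (b) and (e). It is immediate that (b) implies (c) and that (e) implies (d). Under (c), all the categories $\Lambda_S$ are aspheric, so (d) follows from Lemma~\ref{initial}.

Assume (d), and let us prove (a). Suppose first that $\varnothing$ is aspheric. For any $X$, the inclusion of $X$ in the category obtained by adjoining an initial object is then aspheric. So all categories are aspheric, and we take for $\W$ the class of all functors.

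Suppose now that $\varnothing$ is not aspheric. Let $\mathcal{C}$ be the class of homotopy types of aspheric categories, that is, of aspheric presheaves on $e$. By Lemma~\ref{invariance}, $X$ is aspheric if and only if $|X|\in\mathcal{C}$. A pointed homotopy colimit over $I$ is an unpointed one over $I$ with an initial object adjoined. The total space of a fibration over $|A|$ is the homotopy colimit of its fibers over $A$. So Proposition~\ref{closure} shows that $\mathcal{C}$ is closed under pointed homotopy colimits and extensions by fibrations.

For $K\in\mathcal{C}$, let $\W_K$ be the class of functors $A\to B$ such that $\mathbf{P}_K|A|\to\mathbf{P}_K|B|$ is an equivalence. This is a basic localizer. Indeed, only the last axiom of~\ref{loc} needs an argument; it holds because $|A|\simeq\hocolim_c|A/c|$ for $A$ over $C$, and because the maps inverted by $\mathbf{P}_K$ are stable under homotopy colimits. Given a set of spaces $K_\lambda\in\mathcal{C}$, choose base points and let $K$ be their wedge. Then $K\in\mathcal{C}$, and $\W_{K_\lambda}\subset\W_K$ since $K_\lambda$ is a retract of $K$. Each instance of an axiom in~\ref{loc} involves only a set of functors, so
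$$\W=\textstyle\bigcup_{K\in\mathcal{C}}\W_K$$
is a basic localizer. An aspheric category $X$ is $\W$-aspheric, as we see by taking $K=|X|$. Conversely, if $X$ is $\W$-aspheric, then $\mathbf{P}_K|X|$ is contractible for some $K\in\mathcal{C}$. By~\ref{nullification}, $|X|\in\mathcal{C}$, so $X$ is aspheric.
\end{proof}

\begin{rem}
Parts (a)--(d) of the theorem in the introduction follow from Theorems~\ref{posets}, \ref{discrete}, \ref{triangle} and~\ref{localizers} respectively. Its corollary is the equivalence of (a) and (e) above.
\end{rem}

\section{Counterexamples}

\noindent
\emph{In this section, $\theta$, $\gamma_S$ and $\Lambda_S$ are as in~\ref{square}.}

\begin{prop}\label{size}
For each infinite regular cardinal $\kappa$, there is a closed structure $\Asph_\kappa$, containing $\Dop$ and not $\varnothing$, with the following property. The functor $\theta$ is not smooth, although base change along $\theta$ preserves all aspheric functors $B''\to B'$ over $\smp{2}$ between categories with fewer than $\kappa$ arrows.
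\end{prop}

\begin{proof}
Call a set of objects of a category \emph{dominant} if every object maps to one of them. Let $\Asph_\kappa$ be the class of non-empty categories with a dominant set of cardinality less than $\kappa$. It contains $\Dop$ and satisfies As1. A cofinal functor sends dominant sets to dominant sets, which gives As3. For As2, choose such a dominant set in $B$ and, for each of its elements $b$, such a set in $A/b$. The images of the latter form a dominant set in $A$, of cardinality less than $\kappa$ by regularity.

Let $A''\to A'$ be the base change of a functor $B''\to B'$ as in the statement, and let $a'\in A'$ lie over $b'\in B'$. The category $B''/b'$ is non-empty and has fewer than $\kappa$ objects. The fibers of $A''/a'\to B''/b'$ are categories of lifts of $\theta$, so they have one or two objects. Hence $A''/a'$ belongs to $\Asph_\kappa$.

On the other hand, if $S$ is a set of cardinality $\kappa$, the ordered set $\Lambda_S$ has $\kappa$ maximal elements. It is not aspheric, so $\theta$ is not smooth.
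\end{proof}

\begin{rem}
Given any set of test functors, we can choose $\kappa$ larger than the numbers of arrows of their domains and codomains. So neither~\cite[3.13]{Ma2} nor Theorem~\ref{discrete} can be reduced to a set of tests independent of $\Asph$. The proposition also shows that comparability with the sifted categories cannot be omitted from part (c) of the main theorem. We turn to the other two hypotheses.
\end{rem}

\begin{example}
The categories which are sifted or empty form a closed structure (\ref{excolim}). Let $u$ be the inclusion of $\{0<2\}$ in $\smp{2}$. When $\gamma$ has domain $\smp{1}$, the category $A(a,\gamma)$ is a full subcategory of $\smp{1}$, so $u$ is smooth along $e$. But for a set $S$ with two elements, $A(2,\gamma_S)=S$ is not aspheric. Thus $u$ is not smooth.
\end{example}

\begin{prop}
There is a right asphericity structure, containing all weakly contractible categories and not $\varnothing$, for which smoothness along $e$ does not imply smoothness.
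\end{prop}

\begin{proof}
Let $G$ be the group of order $2$, viewed as a category with one object. Let $\mathcal{G}$ consist of $G$ and the weakly contractible categories. Let $\Asph$ be the smallest class, closed under isomorphisms, which satisfies As1 and the rule
\begin{itemize}
\item[($*$)] if $Z\to Y$ is a functor with $Y\in\mathcal{G}$ and all $Z/y$ in $\Asph$, then $Z\in\Asph$.
\end{itemize}
Identity functors show that $\mathcal{G}\subset\Asph$. We prove As2 for $A\to B$ by induction on the construction of $B$. If $B$ has a final object $b$, then $A\simeq A/b$. If $B$ is obtained by ($*$) from $B\to Y$, the comma categories of $A/y\to B/y$ are among the $A/b$. So $A/y\in\Asph$ by induction, and $A\in\Asph$ by ($*$). Thus $\Asph$ is a right asphericity structure. Its members have the rational homology of a point, since this property is preserved by ($*$).
\smallbreak

Let $A$ have three objects $a_0,a_1,a_2$. Its arrows are the identities of $a_0$ and $a_2$, the group $G$ of automorphisms of $a_1$, and one arrow $a_i\to a_j$ for each $i<j$. Define $u:A\to\smp{2}$ by $u(a_i)=i$. Consider $A(a,\gamma)$ for $\gamma$ with domain $\smp{1}$. If $a\neq a_2$, the functor $A/a\to\smp{2}/u(a)$ is fully faithful and surjective on objects, so $A(a,\gamma)$ is equivalent to $\smp{1}$. If $a=a_2$, then $\gamma$ is a pair $i\leq j$. The category $A(a,\gamma)$ has a final object when $j\neq1$, has an initial object when $(i,j)=(0,1)$, and is $\smp{1}\times G$ when $i=j=1$. Therefore $u$ is smooth along $e$.
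\smallbreak

Let $S$ be a set with two elements and $X=A(a_2,\gamma_S)$. The nerve of $X$ is the union of two cones on $NG$. So $|X|$ is the suspension of $|G|$, and $\pi_2|X|\simeq\mathbb{Z}/2$. We show that no $Z\in\Asph$ admits a discrete fibration $Z\to X$ with a section. This implies that $X\notin\Asph$, and hence that $u$ is not smooth.

We argue by induction on the construction of $Z$. If there is such a fibration, $|X|$ is a retract of $|Z|$, so $\pi_2|Z|\neq0$. This excludes the case in which $Z$ has a final object. Suppose that $Z$ is obtained by ($*$) from $Z\to Y$. Each composite $Z/y\to Z\to X$ is a discrete fibration, and by induction it has no section. A fixed point of $G$ in its fiber over $(\infty,a_1)$ would give a section, so $G$ acts freely on this fiber. It follows that $Z/y$ is equivalent to a category whose nerve is a graph. This graph has the rational homology of a point, so it is contractible. By Theorem~A, $|Z|\simeq|Y|$. But $\pi_2|Y|=0$ for every $Y\in\mathcal{G}$, a contradiction.
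\end{proof}

\end{document}
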